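\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\Heis}{\mathcal{H}}

\title[Short proofs for the Kijima--Nishi property]{Short proofs of the Kijima--Nishi property and of its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$-Kijima--Nishi property is a form of Hilbert's Theorem~90 for the radical of the cup product on $\rmH^1(G,\FF_p)$. Blumer, Feuerpfeil, Lopes and Quadrelli established it for five classes of fields, and showed that it fails over some extension of any field of characteristic different from~$p$.

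We give short proofs of both results. For a rational function field over an arbitrary base, one auxiliary polynomial and Tsen's theorem determine the radical, and the property follows from the transitivity of norms. For groups of elementary type we write down a cocycle with the required corestriction. The counterexample is made independent of the positive results. We also recover the theorems of the same authors on amalgams, HNN-extensions and right-angled Artin groups.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Kaplansky radical} of a field of characteristic not $2$ is the group of nonzero elements that are norms from all quadratic extensions \cite{Kap}. The \emph{H-conjecture} of D.~Kijima and M.~Nishi \cite{KN} predicted that, in a quadratic extension, the norm maps one radical onto the other modulo squares. K.J.~Becher and D.B.~Leep found a counterexample in \cite{BL}.

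In \cite{BFLQ}, S.~Blumer, J.~Feuerpfeil, L.C.~Lopes and C.~Quadrelli posed the question for any prime $p$ and any profinite group $G$. They define the \emph{$\FF_p$-cup radical}
\[
\calR_p(G)=\{\alpha\in\rmH^1(G,\FF_p)\mid \alpha\smallsmile\beta=0\text{ for all }\beta\in\rmH^1(G,\FF_p)\}.
\]
For an open subgroup $U$, the projection formula shows that corestriction gives a map $c_{U,G}\colon\calR_p(U)\to\calR_p(G)$. If this map is onto whenever $U$ is normal of index $p$, then $G$ is said to have the \emph{$p$-Kijima--Nishi property}. This is automatic when $\calR_p(G)=0$.

Write $G_K$ for the absolute Galois group of a field $K$, and $G(p)$ for the maximal pro-$p$ quotient of $G$. Our aim is to give simpler proofs of the main results of \cite{BFLQ}, which we number as they are numbered there.

\begin{mainthm}\label{main:fail}
Every field $K$ of characteristic different from $p$ has an extension $K'$ for which the $p$-Kijima--Nishi property of $G_{K'}$ fails.
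\end{mainthm}

\begin{mainthm}\label{main:fields}
Suppose that $K$ contains a primitive $p$-th root of unity. Each of the following conditions implies the $p$-Kijima--Nishi property for $G_K$:
\begin{enumerate}[label=(\roman*)]
\item $K$ is local or global;
\item $K$ is complete for a discrete valuation, with a primitive $p$-th root of unity in its residue field;
\item $K=k(X)$ for a field $k$ and a nonempty set $X$ of indeterminates;
\item $G_K(p)$ is of elementary type;
\item $p=2$ and $K$ is formally real and Pythagorean.
\end{enumerate}
\end{mainthm}

The principal simplification concerns case (iii), on which the proof of Theorem~\ref{main:fail} in \cite{BFLQ} also depends. There, $k(t)$ is treated in three cases according to the size of $G_k(p)$. The argument uses the Faddeev sequence, the pro-$p$ Artin--Schreier theorem, a splitting theorem of van den Dries and Ribenboim, \'etale cohomology and a spectral sequence. We use one argument for all $k$. If an irreducible polynomial $q$ divides an element of the radical with multiplicity prime to $p$, and $\theta$ is a root of $q$, we show that all finite extensions of $k(\theta)$ have degree prime to $p$. So $q$ is a norm from $k(\theta)(t)$, where Tsen's theorem makes the problem trivial. This also computes the radical of $k(t)$ (Theorem~\ref{thm:rational}).

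In case (iv), an explicit cocycle replaces the Kurosh subgroup theorem, and a commutator in a group of order $p^3$ replaces the Hochschild--Serre spectral sequence. Besides basic field and valuation theory, we use only Kummer theory with its norm criterion, Tsen's theorem and Shapiro's lemma. Case (i) needs in addition the nondegeneracy of the Hilbert symbol and the existence of inert primes.

The tools for case (iv) also give the two remaining theorems from the introduction of \cite{BFLQ}. By a \emph{character} we mean a continuous homomorphism to $\FF_p$.

\begin{mainthm}\label{main:amalg}
Let $G_0,G_1,G_2$ be pro-$p$ groups with trivial $\FF_p$-cup radical, and let $G$ be either
\begin{enumerate}[label=(\roman*)]
\item a proper pro-$p$ amalgam $G_1\amalg_HG_2$, where every character of $H$ extends to $G_1$ and to $G_2$; or
\item a proper pro-$p$ HNN-extension $\langle G_0,t\mid tht^{-1}=f(h),\ h\in H\rangle$, where every character of $H$ extends to $G_0$, and $\beta\circ f=\beta|_H$ for every character $\beta$ of $G_0$.
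\end{enumerate}
Then $G$ has the $p$-Kijima--Nishi property. Moreover $\calR_p(G)=0$, provided that $H\neq1$ in case {\rm(ii)}.
\end{mainthm}

\begin{rem*}
The proviso $H\ne1$ is tacit in \cite{BFLQ}. It is needed, since $G_0=H=1$ gives $G=\ZZ_p$, whose radical is nonzero.
\end{rem*}

\begin{mainthm}\label{main:raag}
Generalized right-angled Artin pro-$p$ groups and, for $p=2$, $\Delta$-right-angled Artin pro-$2$ groups have the $p$-Kijima--Nishi property.
\end{mainthm}

Several ideas below come from earlier work.
\begin{itemize}
\item The tower behind Theorem~\ref{main:fail} is that of \cite{BL}, adapted to odd $p$ in \cite{BFLQ}. We write it in the classical coordinates for generic splitting fields (cf.\ \cite{Ami,Roq}), and remove its dependence on Theorem~\ref{main:fields}. Both \cite{BL} and \cite{BFLQ} also test the radical at discrete valuations.
\item Passing to an irreducible factor of degree prime to $p$ is a device familiar from Springer's theorem on odd degree extensions. Our use of it is close to J.-L.~Colliot-Th\'el\`ene's observation that fields with pro-$p$ absolute Galois group are large \cite{CT}.
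\item For maximal pro-$2$ Galois groups, Proposition~\ref{prop:free} (in index $2$) and its application to elementary type are due to R.P.~Dario \cite{Dar}, whose proof uses the Kurosh theorem.
\item Case (v) is stated in \cite{BFLQ} for finitely many square classes and deduced from the structure of $G_K(2)$. The direct argument recalled here is classical (cf.\ \cite[\S2]{Dar}).
\end{itemize}

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} describes the vanishing of a cup product, for groups and for fields.
\item Section~\ref{sec:fields} proves Theorem~\ref{main:fail} and all cases of Theorem~\ref{main:fields} except (iv).
\item Section~\ref{sec:ET} proves case (iv).
\item Section~\ref{sec:groups} proves Theorems~\ref{main:amalg} and~\ref{main:raag}.
\end{itemize}

\section{The radical of a group and of a field}\label{sec:prelim}

\subsection{Cup products and the Heisenberg group}\label{ssec:heis}
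Subgroups are closed, and homomorphisms and cochains are continuous. We write $\amalg$ for the free pro-$p$ product and $\Phi(A)=A^p[A,A]$ for the Frattini subgroup of a pro-$p$ group $A$.

Let $\Heis$ be the set $\FF_p^3$ with the group law
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\]
These two elements commute if and only if $ab'=a'b$. The subgroup $\{a=0\}$ is elementary abelian. The exponent of $\Heis$ is $p$ for odd $p$, and $4$ for $p=2$.

Let $\alpha,\beta$ be characters of a profinite group $G$. The cocycle $(g,h)\mapsto\alpha(g)\beta(h)$ is the coboundary of a cochain $-\gamma$ exactly when $\gamma(gh)=\gamma(g)+\gamma(h)+\alpha(g)\beta(h)$. This gives the well-known criterion (cf.\ \cite{Dwy})
\begin{equation}\label{eq:heis}
\alpha\smallsmile\beta=0\iff\text{there is a homomorphism }\rho=(\alpha,\beta,\gamma)\colon G\to\Heis .
\end{equation}
By graded commutativity, the condition is symmetric in $\alpha$ and $\beta$.

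\begin{lem}\label{lem:group}
Let $A$ be a subgroup of a pro-$p$ group $G$.
\begin{enumerate}
\item If $\calR_p(A)=0$ and every character of $A$ extends to $G$, then every $\alpha\in\calR_p(G)$ vanishes on $A$.
\item Let $\alpha,\beta$ be characters of $G$ with $\alpha\smallsmile\beta=0$ and $\alpha|_A=0$. If $g\in G$ and $h\in A$ satisfy $ghg^{-1}\in h\Phi(A)$, then $\alpha(g)\beta(h)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Restriction preserves cup products, so $\alpha|_A\in\calR_p(A)$.

(2) Take $\rho$ as in \eqref{eq:heis}. The group $\rho(A)$ is elementary abelian, so $\rho$ kills $\Phi(A)$. Hence $\rho(g)$ and $\rho(h)$ commute, and $\alpha(g)\beta(h)=\alpha(h)\beta(g)=0$.
\end{proof}

\begin{lem}\label{lem:prop}
A profinite group $G$ has the $p$-Kijima--Nishi property if and only if $G(p)$ does.
\end{lem}

\begin{proof}
The kernel $N$ of $G\to G(p)$ has no nontrivial pro-$p$ quotient, and it lies in every open normal subgroup $U$ of index $p$. So all homomorphisms from $G$ or $U$ to $\FF_p$ or $\Heis$ kill $N$. By \eqref{eq:heis}, inflation identifies $\calR_p(G/N)$ with $\calR_p(G)$ and $\calR_p(U/N)$ with $\calR_p(U)$. Finally, inflation commutes with corestriction \cite[Prop.~1.5.5]{NSW}.
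\end{proof}

\subsection{Norms and valuations}
In this subsection $K$ contains a primitive $p$-th root of unity, so its characteristic is not $p$. We recall the following facts from Kummer theory \cite[Ch.~4]{GS}. The Kummer map $\kappa$ identifies $K^\times/K^{\times p}$ with $\rmH^1(G_K,\FF_p)$, and turns the norm of a finite separable extension into corestriction. The group $\rmH^2(G_K,\FF_p)$ is the $p$-torsion of $\Br(K)$. Writing $(a,b)=\kappa(a)\smallsmile\kappa(b)$, one has
\[
(a,b)=0\iff a\text{ is a norm from }K(\sqrt[p]{b})\iff b\text{ is a norm from }K(\sqrt[p]{a}).
\]
Put $\calR_p(K)=\kappa^{-1}(\calR_p(G_K))$. This is the $p$-radical of R.P.~Dario and A.J.~Engler (see \cite[\S1.3]{BFLQ}). The $p$-Kijima--Nishi property of $G_K$ now reads
\begin{equation}\label{eq:KN}
\calR_p(K)\subseteq N_{L/K}(\calR_p(L))\cdot K^{\times p}\quad\text{for all cyclic $L/K$ of degree $p$.}
\end{equation}

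\begin{lem}\label{lem:norm}
For every finite extension $M/K$, separable or not, $N_{M/K}$ maps $\calR_p(M)$ into $\calR_p(K)$.
\end{lem}

\begin{proof}
Let $u\in\calR_p(M)$ and $b\in K^\times$. Then $u$ is a norm from $M(\sqrt[p]{b})$. By transitivity, $N_{M/K}(u)$ is a norm from the intermediate field $K(\sqrt[p]{b})$.
\end{proof}

\begin{lem}\label{lem:val}
Let $v\colon K^\times\twoheadrightarrow\ZZ$ be a valuation with residue field $k$, and let $a\in\calR_p(K)$.
\begin{enumerate}
\item If $v(a)=0$, then the residue of $a$ lies in $k^{\times p}$.
\item If $k^\times\neq k^{\times p}$, then $p$ divides $v(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $u$ is a unit whose residue is not a $p$-th power. Then $K(\sqrt[p]{u})/K$ has residue degree $p$. So the extension of $v$ is unique and unramified, and every norm from $K(\sqrt[p]{u})$ has value in $p\ZZ$. Since $a$ is such a norm, (2) follows. Since a uniformizer is a norm from $K(\sqrt[p]{a})$, we cannot have $u=a$, which proves (1).
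\end{proof}

\section{The property for fields}\label{sec:fields}

\subsection{Local, global, complete and Pythagorean fields}

\begin{proof}[Proof of Theorem~\ref{main:fields} {\rm(i)}, {\rm(ii)} and {\rm(v)}]
(i) For a local field the pairing $(a,b)$ on $K^\times/K^{\times p}$ is the Hilbert symbol, which is nondegenerate (see \cite[Ch.~XIV, \S2]{Ser}; the archimedean cases are immediate). Thus $\calR_p(K)=K^{\times p}$.

Let $K$ be global and $a\in K^\times\smallsetminus K^{\times p}$. By Chebotarev's theorem, infinitely many primes are inert in the cyclic extension $K(\sqrt[p]{a})$. Choose one at which $a$ and $p$ are units. By Hensel's lemma the residue of $a$ is not a $p$-th power, so $a\notin\calR_p(K)$ by Lemma~\ref{lem:val}(1).

(ii) The residue field $k$ has characteristic different from $p$, so a unit is a $p$-th power if its residue is. If $k^\times\ne k^{\times p}$, Lemma~\ref{lem:val} therefore gives $\calR_p(K)=K^{\times p}$.

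Otherwise a uniformizer $\pi$ generates $K^\times/K^{\times p}$, and the only cyclic extension of degree $p$ is $L=K(\varpi)$ with $\varpi^p=\pi$. The field $L$ is complete with residue field $k$, so $-\varpi$ generates $L^\times/L^{\times p}$. The identity $(\varpi,-\varpi)=0$ gives $\varpi\in\calR_p(L)$. As $N_{L/K}(\varpi)=\pm\pi$ generates $K^\times/K^{\times p}$, we obtain \eqref{eq:KN}.

(v) An element of $\calR_2(K)$ is a norm from $K(\sqrt{-1})$. It is thus a sum of two squares, hence a square.
\end{proof}

\subsection{Rational function fields}
Let $k$ contain a primitive $p$-th root of unity, and let $\bar k$ be an algebraic closure. Since $\operatorname{char}k\ne p$, all inseparable degrees in this subsection are prime to $p$.

\begin{defn}
A monic irreducible polynomial $q\in k[t]$ is \emph{exceptional} if every finite extension of the field $k[t]/(q)$ has degree prime to $p$.
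\end{defn}

\begin{thm}\label{thm:rational}
Let $K=k(t)$.
\begin{enumerate}
\item Every exceptional polynomial lies in $N_{L/K}(\calR_p(L))$ for each $L=K(\sqrt[p]{b})$ with $b\in K^\times$. In particular, taking $b=1$, it lies in $\calR_p(K)$.
\item The group $\calR_p(K)$ is generated by $K^{\times p}$ and the exceptional polynomials.
\end{enumerate}
Consequently $G_K$ has the $p$-Kijima--Nishi property.
\end{thm}

\begin{proof}
(1) Let $\theta\in\bar k$ be a root of an exceptional polynomial $q$, and put $M=k(\theta)(t)$. Let $M'/M$ be finite. Tsen's theorem says that finite extensions of $\bar k(t)$ have trivial Brauer group \cite[\S6.2]{GS}. So each class in $\Br(M')$ is split by $M'E$ for some finite normal extension $E/k(\theta)$. The separable degree of $M'E/M'$ divides $[E:k(\theta)]$, so $[M'E:M']$ is prime to $p$. Hence $\Br(M')$ has no $p$-torsion, and $\calR_p(M')=M'^\times$.

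Applying this to $M'=M$ and $M'=LM$, we can write $t-\theta=N_{LM/M}(w)$ with $w\in\calR_p(LM)$. Then
\[
q=N_{M/K}(t-\theta)=N_{L/K}\big(N_{LM/L}(w)\big),
\]
and $N_{LM/L}(w)\in\calR_p(L)$ by Lemma~\ref{lem:norm}.

(2) Let $a\in\calR_p(K)$. After multiplying by a $p$-th power, we may assume $a\in k[t]$. For $\xi\in\bar k$, Lemma~\ref{lem:val}(1) at the minimal polynomial of $\xi$ gives
\begin{equation}\label{eq:values}
a(\xi)\in k(\xi)^{\times p}\qquad\text{whenever }a(\xi)\ne0 .
\end{equation}
Let $q$ be a monic irreducible factor of $a$ whose multiplicity is prime to $p$. We claim that $q$ is exceptional. Let $\theta$ be a root of $q$. Its multiplicity in $q$ is an inseparable degree, so
\[
a=(t-\theta)^m\,h,\qquad p\nmid m,\quad h\in k(\theta)[t],\quad h(\theta)\ne0 .
\]
Fix $n$ with $pn>\deg a$. For a finite extension $E/k(\theta)$ and $e\in E^\times$, consider
\[
e\,(t-\theta)^{pn-m}-h(t)\in E[t].
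\]
Its degree $pn-m$ is prime to $p$, so it has an irreducible factor of degree $d$ prime to $p$. Let $\xi$ be a root of that factor. Then $\xi\neq\theta$, because $h(\theta)\ne0$, and
\[
a(\xi)=(\xi-\theta)^mh(\xi)=e\,(\xi-\theta)^{pn}.
\]
By \eqref{eq:values}, $e$ is a $p$-th power in $E(\xi)$. Taking norms gives $e^d\in E^{\times p}$, so $e\in E^{\times p}$.

By Kummer theory, no finite extension of $k(\theta)$ has a cyclic extension of degree $p$. By Cauchy's theorem, every finite Galois group over $k(\theta)$ therefore has order prime to $p$. This proves the claim.

Thus $a$ is a product of exceptional polynomials, a $p$-th power and a constant $c\in k^\times$. By (1) we have $c\in\calR_p(K)$, and \eqref{eq:values} for $c$ at $\xi=0$ gives $c\in k^{\times p}$. This proves (2). Together, (1) and (2) give \eqref{eq:KN}.
\end{proof}

Theorem~\ref{main:fields}(iii) follows: choose $t\in X$, and apply Theorem~\ref{thm:rational} over the base field $k(X\smallsetminus\{t\})$.

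\begin{rem}
When $G_k(p)=1$, the proof of \cite[Thm.~2.5]{BFLQ} asserts that the $\FF_p$-cohomology of the finite extensions of $k$ vanishes too. This need not hold. For $p=2$, the quadratic closure of $\QQ$ has an $A_5$-extension, induced by any $S_5$-extension of $\QQ$, so one of its finite extensions has a quadratic extension. Theorem~\ref{thm:rational} covers such fields as well.
\end{rem}

\subsection{Fields for which the property fails}
The next proof uses Lemma~\ref{lem:val}(1), but no part of Theorem~\ref{main:fields}.

\begin{proof}[Proof of Theorem~\ref{main:fail}]
Let $k=K(\zeta)$, with $\zeta$ a primitive $p$-th root of unity. Let $\sigma$ be the $k$-automorphism $t\mapsto\zeta t$ of $L_0=k(t)$. Suppose that $L_n$ and an automorphism $\sigma$ of order $p$ have been defined. To form $L_{n+1}$, adjoin new indeterminates $x_{b,1},\dots,x_{b,p-1}$ for every $b\in L_n^\times$ fixed by $\sigma$, and define $x_{b,p}$ by
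\begin{equation}\label{eq:generic}
x_{b,1}x_{b,2}\cdots x_{b,p}=b .
\end{equation}
The elements $x_{b,2},\dots,x_{b,p}$, for all $b$, form another system of independent generators over $L_n$. So $\sigma$ extends to $L_{n+1}$ by $\sigma(x_{b,i})=x_{b,i+1}$ for $i<p$. By \eqref{eq:generic} we have $\sigma(x_{b,p})=x_{b,1}$, so $\sigma$ still has order $p$.

Let $L=\bigcup_nL_n$, and let $K'\supseteq k$ be the fixed field of $\sigma$. Then $L=K'(t)$ is cyclic of degree $p$ over $K'$, and $t^p\in K'^\times\smallsetminus K'^{\times p}$. By \eqref{eq:generic}, every $b\in K'^\times$ is a norm from $L$. Hence $t^p\in\calR_p(K')$.

On the other hand, $L=k(X)$ for an infinite set $X$ of indeterminates. Any $c\in\calR_p(L)$ lies in $k(X\smallsetminus\{x\})$ for some $x\in X$. It is then its own residue for the $x$-adic valuation, so it is a $p$-th power by Lemma~\ref{lem:val}(1). Thus $\calR_p(L)=L^{\times p}$, and \eqref{eq:KN} fails for $L/K'$.
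\end{proof}

\section{Groups of elementary type}\label{sec:ET}

I.~Efrat's class of pro-$p$ groups of \emph{elementary type} consists of groups equipped with an orientation, that is, a homomorphism to $1+p\ZZ_p$ (see \cite[Def.~3.1]{BFLQ}). We need only that the underlying groups are built from finitely generated free pro-$p$ groups and Demu\v{s}kin groups by repeating two operations:
\begin{enumerate}[label=(\alph*)]
\item the free product $G_1\amalg G_2$;
\item the semidirect product $\ZZ_p\rtimes G_0$, with $G_0$ acting through $1+p\ZZ_p$.
\end{enumerate}
The cup product of a Demu\v{s}kin group is nondegenerate by definition, so its radical is zero.

\subsection{Lifting along a free factor}

\begin{prop}\label{prop:free}
Let $G=F\amalg Q$, where $F$ is a free pro-$p$ group of finite rank and $Q$ is a pro-$p$ group with $\calR_p(Q)=0$. Then $c_{U,G}$ is onto for every open subgroup $U$ of $G$.
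\end{prop}

\begin{proof}
Let $B$ be the ring of functions $G/U\to\FF_p$ with its natural $G$-action, and let $s\colon B\to\FF_p$ be the sum of the values. By Shapiro's lemma \cite[Ch.~I, \S6]{NSW}, restriction to $U$ followed by evaluation at the trivial coset is an isomorphism
\[
\mathrm{sh}\colon\rmH^n(G,B)\longrightarrow\rmH^n(U,\FF_p),\qquad\text{and}\qquad\cores_{U,G}\circ\,\mathrm{sh}=s_* .
\]
It preserves cup products, since evaluation is a ring homomorphism.

Let $\alpha\in\calR_p(G)$. By Lemma~\ref{lem:group}(1), $\alpha|_Q=0$. Choose $e\in B$ with $s(e)=1$. Define a homomorphism $G\to B\rtimes G$ by $x\mapsto(\alpha(x)e,x)$ on a basis of $F$, and by $g\mapsto(0,g)$ on $Q$. It is a section of the projection, so its first component is a cocycle $z\colon G\to B$. By construction,
\[
z|_Q=0\qquad\text{and}\qquad s\circ z=\alpha .
\]
For $y\in\rmH^1(G,B)$, consider the extension of $G$ by $B$ with class $[z]\smallsmile y$. It is a pro-$p$ group. It splits over $Q$ because $z|_Q=0$, and over $F$ because $F$ is free. The two splittings combine to a splitting over $G$, so $[z]\smallsmile y=0$. Hence $\mathrm{sh}[z]\in\calR_p(U)$, and its corestriction is $\alpha$.
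\end{proof}

\subsection{Semidirect products and the induction}

\begin{lem}\label{lem:semi}
Let $G=N\rtimes Q$, where $N$ and $Q$ are nontrivial pro-$p$ groups and $Q$ acts trivially on $N/\Phi(N)$. Then $\calR_p(G)=0$.
\end{lem}

\begin{proof}
The group $G$ maps onto $N/\Phi(N)\times Q$. So it has characters $\chi$ and $\beta$ with $\chi|_N=0$, $\chi|_Q\ne0$ and $\beta|_N\ne0$. Let $\alpha\in\calR_p(G)$. We apply Lemma~\ref{lem:group}(2) twice, with $A=N$ and arbitrary $g\in Q$, $h\in N$. From $\chi\smallsmile\alpha=0$ we get $\chi(g)\alpha(h)=0$, so $\alpha|_N=0$. From $\alpha\smallsmile\beta=0$ we then get $\alpha(g)\beta(h)=0$, so $\alpha|_Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:fields}{\rm(iv)}]
By Lemma~\ref{lem:prop}, it suffices to show that every group of elementary type has the form $F\amalg Q$ of Proposition~\ref{prop:free}. For a free group take $Q=1$, and for a Demu\v{s}kin group take $F=1$. Operation (a) preserves this form, since $\calR_p(Q_1)=\calR_p(Q_2)=0$ implies $\calR_p(Q_1\amalg Q_2)=0$ by Lemma~\ref{lem:group}(1). Operation (b) gives the free group $\ZZ_p$ if $G_0=1$, and otherwise a group with zero radical, by Lemma~\ref{lem:semi}.
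\end{proof}

\section{Further constructions of pro-$p$ groups}\label{sec:groups}

\subsection{Amalgams and HNN-extensions}

\begin{proof}[Proof of Theorem~\ref{main:amalg}]
Let $\alpha\in\calR_p(G)$.

(i) A character of one factor agrees on $H$ with some character of the other, so it extends to $G$. By Lemma~\ref{lem:group}(1), $\alpha$ vanishes on $G_1$ and $G_2$. Hence $\alpha=0$.

(ii) If $H=1$, then $G=\ZZ_p\amalg G_0$ and Proposition~\ref{prop:free} applies. Let $H\neq1$. The hypothesis on $f$ shows that every character of $G_0$ extends to $G$, and that $f(h)\in h\Phi(G_0)$ for all $h\in H$. By Lemma~\ref{lem:group}(1), $\alpha|_{G_0}=0$. Extend a nonzero character of $H$ to a character $\beta$ of $G$, and choose $h\in H$ with $\beta(h)\ne0$. Lemma~\ref{lem:group}(2), with $A=G_0$ and $g=t$, gives $\alpha(t)=0$. Hence $\alpha=0$.
\end{proof}

\subsection{Right-angled Artin groups}
Let $\Gamma$ be a finite simple graph. A \emph{generalized right-angled Artin pro-$p$ group} on $\Gamma$ is generated by the vertices, with one relation $[v,w]=v^\lambda w^\mu$ for each edge $\{v,w\}$. The exponents depend on the edge and lie in $p\ZZ_p$, or in $4\ZZ_2$ if $p=2$. Write $G_\Gamma$ for the group in which all exponents are zero. For $p=2$, a \emph{$\Delta$-right-angled Artin group} is a semidirect product $G_\Gamma\rtimes C_2$ in which the generator of $C_2$ sends each vertex to a conjugate of its inverse.

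\begin{proof}[Proof of Theorem~\ref{main:raag}]
A generalized right-angled Artin pro-$p$ group is $F\amalg Q$, where $F$ is free on the isolated vertices and $Q$ is the group of the remaining graph. By Proposition~\ref{prop:free}, it suffices to show that $\calR_p(Q)=0$. Let $\alpha\in\calR_p(Q)$, and let $v$ be a vertex with a neighbour $w$. Let $\beta$ be the character equal to $1$ at $w$ and $0$ at all other vertices, and take $\rho$ as in \eqref{eq:heis}. The exponent of $\Heis$ divides $\lambda$ and $\mu$, so $\rho(v)$ and $\rho(w)$ commute. Thus $\alpha(v)=\alpha(v)\beta(w)=\alpha(w)\beta(v)=0$, and $\alpha=0$.

In a $\Delta$-right-angled Artin group, $C_2$ acts trivially on $G_\Gamma/\Phi(G_\Gamma)$. If $\Gamma$ is nonempty, the radical is zero by Lemma~\ref{lem:semi}. Otherwise the group is $C_2$, whose nonzero character has nonzero cup square.
\end{proof}

\end{document}
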